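\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathfrak o}
\newcommand{\kk}{\mathbf k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\K}{\mathsf K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Avg}{\mathbb E}

\title[Twisted Jacquet modules over discrete valuation rings]{Twisted Jacquet modules for general linear groups\\ over discrete valuation rings}
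\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\oo_\ell$ be the quotient of length $\ell$ of the valuation ring of a non-archimedean local field. We compute all twisted Jacquet modules of the strongly cuspidal representations of $\GL_n(\oo_\ell)$, for every parabolic subgroup and every character of its unipotent radical. In particular, we prove D.~Prasad's conjecture on degenerate Whittaker spaces for all ranks, lengths and residue characteristics. For $\ell\ge2$ we also treat arbitrary irreducible representations of $\GL_n(\oo_\ell)$. We determine which generalized Gelfand--Graev representations contain a given one, and with what multiplicity, in terms of its dimension and its orbit over the residue field.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $\mathbf F$, with valuation ring $\oo$, uniformizer $\varpi$ and residue field $\kk$ of order $q$ and characteristic $p$. For $\ell\ge1$ put $\oo_\ell=\oo/\varpi^\ell\oo$ and $G=\GL_n(\oo_\ell)$. A bar denotes reduction modulo $\varpi$. Choose an additive character $\varphi$ of $\oo_\ell$ such that the character $\bar\varphi(z)=\varphi(\varpi^{\ell-1}z)$ of $\kk$ is non-trivial.

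A composition $n=n_1+\dots+n_s$ gives a decomposition $V=\oo_\ell^n=V_1\oplus\dots\oplus V_s$, a block diagonal subgroup $M$ and a block upper unitriangular subgroup $U$ of $G$. The one dimensional representations of $U$ are
\[
\theta_f(1+Z)=\varphi(\tr fZ),\qquad f=f_1+\dots+f_{s-1},\quad f_i\in\Hom(V_i,V_{i+1}).
\]
The \emph{twisted Jacquet module} of a complex representation $\pi$ of $G$ is the space $\pi_{U,\theta_f}$ of vectors on which $U$ acts by $\theta_f$. It is a representation of the centralizer $M_f$ of $f$ in $M$. For irreducible $\pi$, its dimension is the multiplicity of $\pi$ in $\Ind_U^G\theta_f$. The problem studied here is to describe these modules.

When $s=n$ and all $f_i$ are invertible, $\Ind_U^G\theta_f$ is the Gelfand--Graev representation. Patel and Singla~\cite{PS}, completing work of Hill~\cite{Hill}, showed that for $\ell\ge2$ it contains each regular representation once and nothing else. For other parabolic subgroups, most known results concern $\ell=1$. Prasad~\cite{Pr} computed $\pi_{U,\theta_f}$ for cuspidal $\pi$, two equal blocks and invertible $f_1$. Gorodetsky and Hazan~\cite{GH} extended this to any number of equal blocks. Balasubramanian, Kaipa and Khurana~\cite{BKK} recently treated two blocks and arbitrary $f$. Prasad conjectured that his theorem holds for every $\ell$. Parashar and Patel~\cite{PP} state the conjecture and prove it for $\GL_4(\oo_2)$. We know of no earlier proof for $n>4$ and $\ell\ge2$.

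To state the conjecture, let $R_d$ be the valuation ring of the unramified extension of $\mathbf F$ of degree $d$, taken modulo $\varpi^\ell$, and let $\kk_d$ be its residue field. Put $R=R_n$, and let $\Gamma$ be the Galois group of $R$ over $\oo_\ell$.

For $\ell\ge2$, the characters of $1+\varpi^{\ell-1}M_n(\oo_\ell)$ are $1+\varpi^{\ell-1}Y\mapsto\bar\varphi(\tr\xi Y)$ with $\xi\in M_n(\kk)$. Those occurring in an irreducible $\pi$ form a similarity class $\Omega$, the \emph{orbit} of $\pi$. As in~\cite{PS}, we call $\pi$ \emph{regular} if $\Omega$ consists of cyclic matrices, and \emph{cuspidal} if its characteristic polynomial is irreducible. The latter representations are called strongly cuspidal in~\cite{AOPS}. For $\ell=1$, cuspidal has its usual meaning.

The cuspidal representations $\pi_\omega$ are indexed by the $\Gamma$-orbits of characters $\omega$ of $R^\times$ whose restriction to $1+\varpi^{\ell-1}R$ (to $R^\times$ if $\ell=1$) has $n$ distinct conjugates; see~\cite{AOPS} and Section~\ref{sec:construction}. Our first result is Prasad's conjecture.

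\begin{theorem}\label{thm:prasad}
Let $n=2r$, $n_1=n_2=r$ and $f_1=1$, so that $M_f=\GL_r(\oo_\ell)$. For all $r$, $\ell$ and $\oo$, and every cuspidal representation $\pi_\omega$ of $\GL_{2r}(\oo_\ell)$,
\[
(\pi_\omega)_{U,\theta_f}\cong\Ind_{R_r^\times}^{\GL_r(\oo_\ell)}\bigl(\omega|_{R_r^\times}\bigr).
\]
\end{theorem}

We deduce this from a formula valid for every $U$ and every $f$. For $t\in R$ and $1\le j\le\ell$, let $d_j=d_j(t)$ be the number of Galois conjugates of $t$ modulo $\varpi^j$. Equivalently, $d_j$ is the least $d$ with $t\in R_d+\varpi^jR$.

\begin{definition}
A \emph{Jordan form} of $y\in\End(V)$ is an $R_d$-module structure on $V$, extending the $\oo_\ell$-structure, together with an expression
\[
y=t+\varpi^{\ell-1}\nu,
\]
where $t\in R_d$, $d_\ell(t)=d$, and $\nu$ is a nilpotent $\kk_d$-linear endomorphism of $\bar V$. We call $y$ \emph{elliptic} if it has a Jordan form.
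\end{definition}

If $g\in M_f$ is elliptic, then the $\bar V_i$ are $\nu$-stable $\kk_d$-subspaces and $\bar f$ is $\kk_d$-linear (Lemma~\ref{lem:unique}). We then put $b_i=\dim_{\kk_d}\ker(\nu|_{\bar V_i})$ and $c_i=\operatorname{rank}_{\kk_d}\bar f_i$. Finally, write
\[
\langle b\rangle_d=\prod_{i=1}^{b-1}(1-q^{di}),\qquad \St_a(d)=(-1)^{a-a/d}\,q^{a(a/d-1)/2}\quad(d\mid a).
\]

\begin{theorem}\label{thm:cuspidal}
Let $\ell\ge1$. If $\bar f_i=0$ for some $i$, then $(\pi_\omega)_{U,\theta_f}=0$. Otherwise its character vanishes at $g\in M_f$ unless $g$ is elliptic, $g=t+\varpi^{\ell-1}\nu$, and $\nu\bar f=0$. In that case its value is
\[
(-1)^{n-1}\prod_{i=1}^{s}\Bigl(\langle b_i\rangle_d\prod_{j=1}^{\ell-1}\St_{n_i}(d_j)\Bigr)
\prod_{i=1}^{s-1}\frac{(-1)^{c_i}q^{d\binom{c_i}{2}}}{\langle c_i\rangle_d}
\sum_{t'\in\Gamma t}\omega(t').
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:jacquet}. For $s\ge3$, Theorem~\ref{thm:cuspidal} goes beyond the results quoted above even when $\ell=1$.

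Our third theorem concerns all irreducible representations, although these have not been classified. Call $f$ \emph{non-degenerate} if every $f_i$ is surjective. Then $n_1\ge\dots\ge n_s$, and $f$ has a Jordan basis whose block sizes form the conjugate partition $\lambda$. Thus $M_f$ contains $L=\prod_a\GL_{m_a}(\oo_\ell)$, where $m_a$ is the number of parts of $\lambda$ equal to $a$. The representations $\Ind_U^G\theta_f$ are the analogues over $\oo_\ell$ of Kawanaka's generalized Gelfand--Graev representations~\cite{Ka}.

Put $D=\sum_{i<j}n_in_j$. Let $\Xi_f$ be the set of $\xi\in M_n(\kk)$ such that $\xi-\bar f$ is block upper triangular.

\begin{theorem}\label{thm:all}
Let $\ell\ge2$, let $f$ be non-degenerate of type $\lambda$, and let $\pi$ be any irreducible representation of $G$. Let $\Omega$ be its orbit, and let $\mu$ be the partition formed by the degrees of the invariant factors of $\Omega$.
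\begin{enumerate}
\item $\pi_{U,\theta_f}\ne0$ if and only if $\lambda\le\mu$ in the dominance order.
\item We have
\[
\dim\pi_{U,\theta_f}=\frac{|\Omega\cap\Xi_f|}{|\Omega|}\cdot\frac{\dim\pi}{q^{(\ell-1)D}},
\]
and $|\Omega\cap\Xi_f|=q^D$ if $\lambda=\mu$.
\item Let $\pi'$ be the sum of the eigenspaces of $1+\varpi^{\ell-1}M_n(\oo_\ell)$ in $\pi$ that are indexed by $\Xi_f$. Then $\pi'\cong\pi_{U,\theta_f}\otimes\mathbb C[U(\oo_{\ell-1})]$ as representations of $L$, where $L$ acts on $U(\oo_{\ell-1})$ by conjugation.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:all}. The character of $\mathbb C[U(\oo_{\ell-1})]$ has no zeros, so (3) determines $\pi_{U,\theta_f}$ as a representation of $L$. A regular representation has dimension $|\Omega|q^{(\ell-2)n(n-1)/2}$ (see \cite[Section~3]{PS}), so the case $\lambda=(n)$ recovers the theorem of Hill, Patel and Singla. Section~\ref{sec:other} applies (2) to restriction to $\SL_n(\oo_\ell)$ and extends its dimension formula to other groups.

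All three proofs work with characters and start from one restriction on their support, Lemma~\ref{lem:support}. For cuspidal representations it leads to an analogue of Green's formula~\cite{Gr} at every element of $G$ (Theorem~\ref{thm:character}). The values at elements with irreducible reduction are in~\cite{AOPS}. Descent through centralizers, with a Gauss sum at each step, is familiar from supercuspidal character formulas~\cite{AS}. We give a direct argument because we need all $p$. Theorem~\ref{thm:all} is modelled on Premet's freeness theorem for modular Lie algebras~\cite{Pre} and on the work of M\oe glin and Waldspurger~\cite{MW}.

\subsection{Notations}
Put $A=\End(V)$ and $\K^i=1+\varpi^iA$ for $i\ge1$. Let $A_j=\bigoplus_i\Hom(V_{i+j},V_i)$ and $\uu=\bigoplus_{j\ge1}A_j$, so that $U=1+\uu$ and $f\in A_{-1}$. The symbol $\Avg$ denotes the average over a finite set.

For $\ell\ge2$ and $\xi\in M_n(\kk)$, let $\pi_\xi$ be the corresponding eigenspace of $\K^{\ell-1}$ in $\pi$. Let $\chi_\xi(y)$ be the trace of $\pi(y)$ followed by the projection onto $\pi_\xi$. The character of $\pi$ is $\sum_\xi\chi_\xi$, and
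\begin{equation}\label{eq:basic}
\chi_\xi(h^{-1}yh)=\chi_{\bar h\xi\bar h^{-1}}(y),\qquad
\chi_\xi(y+\varpi^{\ell-1}Y)=\bar\varphi(\tr\xi\bar y^{-1}Y)\,\chi_\xi(y).
\end{equation}
When $R_e$ replaces $\oo_\ell$ as the base ring, $\varphi\circ\Tr_{R_e/\oo_\ell}$ replaces $\varphi$. When $\oo_{\ell-1}$ replaces $\oo_\ell$, the character $z\mapsto\varphi(\varpi z)$ replaces $\varphi$.

\section{Elliptic elements of $M_n(\oo_\ell)$}

An $R_d$-module that is free over $\oo_\ell$ is free over $R_d$. We identify Jordan forms that differ by a Galois automorphism of $R_d$.

Call $y$ \emph{primary} if the characteristic polynomial of $\bar y$ is a power of an irreducible polynomial, say of degree $e$. Then $\oo_\ell[y]$ is a local ring, and by Hensel's lemma it contains a copy of $R_e$. This makes $V$ an $R_e$-module satisfying the hypothesis of (2) below.

\begin{lemma}\label{lem:recursion}
Let $y\in\End(V)$.
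\begin{enumerate}
\item If $y$ is elliptic, then it is primary. If moreover $\ell\ge2$, then $\bar y$ is semisimple.
\item Suppose that $V$ is an $R_e$-module, $y$ is $R_e$-linear, and $y-a$ is nilpotent for some $a\in R_e$ with $d_1(a)=e$. Then the Jordan forms of $y$ over $\oo_\ell$ and over $R_e$ are the same.
\item Let $\ell\ge2$ and $y=a+\varpi y'$, with $a\in\oo_\ell$ and $y'\in\End(V/\varpi^{\ell-1}V)$. Then $y$ is elliptic if and only if $y'$ is. Their Jordan forms correspond by $t=a+\varpi t'$, with the same $\kk_d$-structure on $\bar V$ and the same $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), recall that in a finite commutative local ring the roots of unity of order prime to $p$ map bijectively onto the units of the residue field. The rings $\oo_\ell[y]\subseteq R_e[y]$ are local with the same residue field, so $R_e\subseteq\oo_\ell[y]$. Given a Jordan form over $\oo_\ell$, the same fact applied to $R_d[y]$ gives $R_e\subseteq R_d$ inside $\End(V)$. So it is a Jordan form over $R_e$. Conversely, in a Jordan form over $R_e$ the element $\bar t=\bar a$ generates $\kk_e$, so $t$ has $d$ conjugates over $\oo_\ell$.

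Part (3) holds because an $R_d$-structure on $V/\varpi^{\ell-1}V$ lifts to $V$, as one sees by lifting a basis.
\end{proof}

\begin{lemma}\label{lem:unique}
An elliptic element $y$ determines the orbit $\Gamma t$, the subfield $\kk_d$ of $\End(\bar V)$, and $\nu$. If $X\in A$ commutes with $y$, then $\bar X$ is $\kk_d$-linear and commutes with $\nu$.
\end{lemma}

\begin{proof}
The element $X$ commutes with $R_e\subseteq\oo_\ell[y]$. By Lemma~\ref{lem:recursion}(2) we may therefore assume that $y-a$ is nilpotent with $a\in\oo_\ell$. If $\ell=1$, then $d=1$, $t=a$ and $\nu=y-a$. If $\ell\ge2$, then $y=a+\varpi y'$ and $X$ commutes with $y'$. We conclude by Lemma~\ref{lem:recursion}(3) and induction on $\ell$.
\end{proof}

We can now define a class function $Q$ on $A$. Put $Q(y)=\langle b\rangle_d$, where $b=\dim_{\kk_d}\ker\nu$, if $y$ is elliptic, and put $Q(y)=0$ otherwise. Neither of the reductions (2) and (3) in Lemma~\ref{lem:recursion} changes the value of $Q$.

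\section{Construction and characters of cuspidal representations}\label{sec:construction}

The aim of this section is the case $s=1$ of Theorem~\ref{thm:cuspidal}.

\begin{theorem}\label{thm:character}
The character of $\pi_\omega$ vanishes at non-elliptic elements. At an elliptic element $y=t+\varpi^{\ell-1}\nu$ it equals
\[
(-1)^{n-1}\,Q(y)\prod_{j=1}^{\ell-1}\St_n(d_j)\sum_{t'\in\Gamma t}\omega(t').
\]
\end{theorem}

For $\ell=1$ this is Green's formula~\cite{Gr}, so assume $\ell\ge2$. We first recall the construction of $\pi_\omega$; see \cite{Sh,Ge,AOPS}. When $d_1=n$ the value above is $(-1)^{(n-1)\ell}\sum_{\gamma}\omega(\gamma(t))$, so our labelling is that of~\cite{AOPS}.

Identify $V$ with $R$. Then $A=\bigoplus_{\gamma\in\Gamma}R\gamma$, and $\tr(\sum a_\gamma\gamma)=\Tr a_1$. For $e\mid n$, let $\Gamma_e$ be the subgroup fixing $R_e$, so that $\End_{R_e}(V)=\bigoplus_{\gamma\in\Gamma_e}R\gamma$. Put $T=R^\times$, $T^1=T\cap\K^1$, $m=\lfloor\ell/2\rfloor$ and $m'=\ell-m$.

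Choose $x\in R$ with $\omega(1+z)=\varphi(\Tr xz)$ for $z\in\varpi^{m'}R$. Then $d_1(x)=n$, and
\[
\hat\omega(t(1+Z))=\omega(t)\varphi(\tr xZ)\qquad(t\in T,\ Z\in\varpi^{m'}A)
\]
is a character of $T\K^{m'}$. Below we define an irreducible representation $\kappa$ of $T\K^m$, and then $\pi_\omega=\Ind_{T\K^m}^G\kappa$.

\subsection{Construction for $\ell=2m$}
Here $m=m'$, and we take $\kappa=\hat\omega$.

\subsection{Construction for $\ell=2m+1$}
Here $\kappa$ is a Heisenberg--Weil representation. We include the standard computation of its character, in a form that covers $p=2$.

\medskip\noindent{\bf O.1}
Put $H=T^1\K^m$, $H_0=T^1\K^{m+1}$ and $\zeta=\hat\omega|_{H_0}$. The character $\zeta$ is invariant under $T\K^m$. The map $1+\varpi^mX\mapsto\bar X$ identifies $H/H_0$ with $E=\bigoplus_{\gamma\ne1}\kk_n\gamma$. The commutator pairing defined by $\zeta$ is $\bar\varphi(\tr\bar x[X,X'])$. Since
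\[
\tr\bar x[a\gamma,b\gamma^{-1}]=\Tr\bigl((\bar x-\gamma(\bar x))a\gamma(b)\bigr),
\]
$E$ is the orthogonal sum of the non-degenerate spaces $\kk_n\gamma+\kk_n\gamma^{-1}$. Hence $H$ has a unique irreducible representation $\eta$ above $\zeta$. It is the tensor product of the analogous representations $\eta_\gamma$ of the preimages $H_\gamma$ of these spaces.

\medskip\noindent{\bf O.2}
Let $S\cong\kk_n^\times$ be the group of elements of $T$ of order prime to $p$, so that $T\K^m=S\ltimes H$. An element $z\in S$ acts on $\kk_n\gamma$ by $z/\gamma(z)$. We extend each $\eta_\gamma$ to $S\ltimes H_\gamma$.

If $\gamma^2\ne1$, the preimage of $\kk_n\gamma$ is abelian modulo $\ker\zeta$. As $p\nmid|S|$, the character $\zeta$ has an $S$-invariant extension to this preimage. Extend it trivially to $S$ and induce. Cosets fixed by $z$ have representatives fixed by $z$, so the trace of $z$ is its number of fixed points on $\kk_n\gamma^{-1}$. This is $q^n$ if $\gamma(z)=z$ and $1$ otherwise.

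If $\gamma$ has order two, put $u=q^{n/2}$. Then $S$ acts on $H_\gamma/\ker\zeta$ through a cyclic group $C$ of order $u+1$, which acts freely on $\kk_n\gamma\smallsetminus\{0\}$. Extend $\eta_\gamma$, which has dimension $u$, across $C$. The space $\End(\eta_\gamma)$ has a basis indexed by $\kk_n\gamma$, containing the identity and permuted by $C$ up to scalars. So the non-trivial elements of $C$ have traces of absolute value $1$.

The restriction to $C$ therefore has dimension $u$ and inner product $u$ with itself. It is thus the regular representation minus one character. After a twist, the trace of $z$ is $q^{n/2}$ if $\gamma(z)=z$ and $-1$ otherwise.

Multiplying these traces gives $\St_n(d_1(z))$. We let $\kappa$ be the resulting extension of $\eta$, twisted by $\omega|_S$.

\medskip\noindent{\bf O.3}
Every element of $T\K^m$ is conjugate to some $zh$, with $z\in S$ and $h\in H$ commuting. If $h\notin H_0$, then $\tr\kappa(zh)=0$. Indeed, the pairing is non-degenerate on the fixed space $E^z$, so conjugation by a suitable element centralizing $z$ multiplies this trace by a scalar different from $1$.

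If $h\in H_0$, the trace is $\St_n(d_1(z))\hat\omega(zh)$. Since $|E^z|=\St_n(d_1(z))^2$, the character of $\kappa$ is induced from the class function $\hat\omega/\St_n(d_1)$ on $T\K^{m+1}$.

\medskip
For both parities, the eigenspace $(\pi_\omega)_{\bar x}$ is $\Ind_{T\K^m}^{T\K^1}\kappa$. On $T\K^1$ we therefore have
\begin{equation}\label{eq:induced}
\chi_{\bar x}=\St_n(d_1)^{m-m'}\cdot\Ind_{T\K^{m'}}^{T\K^1}\hat\omega .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:character}}
The first lemma is a form of the usual commutator argument for the vanishing of characters. It holds for every representation $\pi$ of $G$.

\begin{lemma}\label{lem:support}
If $\chi_\xi(y)\ne0$, then $\xi$ has a lift $X\in A$ that commutes with $y$ modulo $\varpi^{\ell-1}$.
\end{lemma}

\begin{proof}
Let $X_0$ lift $\xi\bar y^{-1}$. If $W\in\varpi A$ and $[y,W]\in\varpi^{\ell-1}A$, then $(1+W)^{-1}y(1+W)=y+[y,W]$. So \eqref{eq:basic} gives $\varphi(\tr X_0[y,W])=1$. Taking annihilators for the perfect pairing $\varphi(\tr XY)$ on $A$, we obtain
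\[
X_0\in\bigl([y,\varpi A]\cap\varpi^{\ell-1}A\bigr)^\perp=\{X_1:\varpi[X_1,y]=0\}+\varpi A .
\]
Choose such an $X_1$ congruent to $X_0$, and take $X=X_1y$.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $\beta,t\in R$ with $d_1(\beta)=n$. Then
\[
\Avg_{h\in\K^1}\varphi\bigl(\tr\beta(h^{-1}th-t)\bigr)=\prod_{j=1}^{\ell-2}\frac{\St_n(d_j(t))}{\St_n(1)} .
\]
\end{lemma}

\begin{proof}
We use induction on $n+\ell$, for all base rings at once. For $\ell=2$ both sides are $1$, because $\tr\beta[t,Y]=0$. Let $\ell\ge3$ and $e=d_1(t)$. If $e=1$, write $t=a+\varpi t'$ with $a\in\oo_\ell$, and apply the result for $t'$ over $\oo_{\ell-1}$.

Let $e>1$. Put $A'=\bigoplus_{\gamma\in\Gamma_e}R\gamma$ and $A''=\bigoplus_{\gamma\notin\Gamma_e}R\gamma$. Each $h\in\K^1$ is uniquely $h'(1+Z)$ with $h'\in1+\varpi A'$ and $Z\in\varpi A''$. With $t'=h'^{-1}th'$, we have
\[
\tr\beta(h^{-1}th-t)=\tr\beta(t'-t)+\Phi(Z),\qquad\Phi(Z)=\tr\beta(1+Z)^{-1}[t',Z].
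\]
The function $\Phi$ is a polynomial without constant or linear term. Its quadratic term is $-\tr\beta Z[t,Z]$ modulo $\varpi$.

Write $\bar Z=\sum z_\gamma\gamma$ and $\delta_\gamma=(\bar\beta-\gamma(\bar\beta))(\bar t-\gamma(\bar t))\ne0$. A pair $\gamma\ne\gamma^{-1}$ contributes $\Tr(\delta_\gamma z_\gamma\gamma(z_{\gamma^{-1}}))$ to this quadratic form. An element $\gamma$ of order two contributes $\Tr_{\kk_{n/2}/\kk}(\delta_\gamma z_\gamma\gamma(z_\gamma))$. The associated bilinear forms are non-degenerate for every $p$. The averages of $\bar\varphi$ on these two kinds of forms are $q^{-n}$ and $-q^{-n/2}$. The product of all these averages is $\St_n(e)/\St_n(1)$, and its square is $|\bar A''|^{-1}$.

Now average $\varphi(\Phi)$ over a coset $Z+\varpi^{m'}A''$. The result is zero unless the differential of $\Phi$ at $Z$ vanishes modulo $\varpi^m$. By non-degeneracy, this means $Z\in\varpi^mA''$. Such $Z$ form a proportion $|\bar A''|^{1-m}$ of $\varpi A''$. On them $\Phi$ vanishes if $\ell$ is even, and only the reduced quadratic term survives if $\ell$ is odd. In both cases
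\[
\Avg_{Z\in\varpi A''}\varphi(\Phi(Z))=\bigl(\St_n(e)/\St_n(1)\bigr)^{\ell-2}.
\]
By induction over $R_e$, the remaining average over $h'$ is $\prod_{j\le\ell-2}\St_n(d_j)/\St_n(e)$.
\end{proof}

\begin{lemma}\label{lem:torus}
For $\pi=\pi_\omega$ and $t\in T$, we have $\chi_{\bar x}(t)=\omega(t)\prod_{j=1}^{\ell-2}\St_n(d_j)$.
\end{lemma}

\begin{proof}
The cosets in $T\K^1/T\K^{m'}$ are represented by $h=1+\sum_{\gamma\ne1}h_\gamma\gamma$, with $h_\gamma\in\varpi R/\varpi^{m'}R$. Suppose $th\equiv ht_1\pmod{\varpi^{m'}}$ with $t_1\in T$. Comparing coefficients gives $t_1\equiv t$ and $(t-\gamma(t))h_\gamma\equiv0$.

Put $e=d_1(t)$, $A'=\End_{R_e}(V)$ and $\beta=xt^{-1}$. By the above, only the cosets meeting $1+\varpi A'$ can contribute to the induced character. There are $\St_n(e)^{2m'-2}$ of them. So \eqref{eq:induced} becomes
\[
\chi_{\bar x}(t)=\omega(t)\,\St_n(e)^{\ell-2}\Avg_{h\in1+\varpi A'}\mathbf 1(h)\,\varphi\bigl(\tr\beta(h^{-1}th-t)\bigr),
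\]
where $\mathbf 1(h)$ is $1$ if $h^{-1}th\in R+\varpi^{m'}A'$ and $0$ otherwise.

The factor $\mathbf 1(h)$ can be dropped. Indeed, $t'=h^{-1}th$ is central in $A'$ modulo $\varpi$. Replacing $h$ by $h(1+Z)$ with $Z\in\varpi^mA'$ therefore replaces $t'$ by $t'+[t',Z]$. The average of $\varphi(\tr\beta[t',Z])$ over $Z$ vanishes unless $[\beta,t']\in\varpi^{m'}A'$. This condition says that $\mathbf 1(h)=1$, since $\bar\beta$ generates $\kk_n$ over $\kk_e$. Now apply Lemma~\ref{lem:phase} over $R_e$.
\end{proof}

We also need the Fourier transform of a similarity class with irreducible characteristic polynomial. Let $\xi_0$ generate $\kk_n$ over $\kk$, and let $\Omega$ be its class in $M_n(\kk)$. For $Y\in M_n(\kk)$,
\begin{equation}\label{eq:springer}
\sum_{\xi\in\Omega}\bar\varphi(\tr\xi Y)=(-1)^{n-1}q^{\binom n2}\,Q(Y)\sum_z\bar\varphi(\Tr\xi_0z),
\end{equation}
where $z$ runs over the distinct eigenvalues of $Y$ in $\kk_n$. In particular, the sum vanishes unless $Y$ is primary.

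This formula goes back to Springer~\cite{Sp}; see \cite[Chapter~7]{Le} and \cite[Section~2.5]{HLR}. For $M_n$ it needs no restriction on $q$. Indeed, the left side is the trace function of a sheaf induced from the torus by the Grothendieck--Springer map, and the Green functions in its character formula are Green's polynomials in every characteristic~\cite{Lu}.

\begin{proof}[Proof of Theorem~\ref{thm:character}]
Suppose that the character is non-zero at $y$. By Lemma~\ref{lem:support}, $y$ commutes modulo $\varpi^{\ell-1}$ with some $X$ such that $\bar X\in\Omega$. The ring $\oo_\ell[X]$ is conjugate to $R$, so $y$ is conjugate into $T\K^{\ell-1}$. Elliptic elements of $G$ are also conjugate into $T\K^{\ell-1}$. We may therefore assume that
\[
y=t_0+\varpi^{\ell-1}Y,\qquad t_0\in R_e^\times,\quad e=d_{\ell-1}(t_0).
\]

For $\gamma\notin\Gamma_e$, the element $t_0-\gamma(t_0)$ has valuation at most $\ell-2$. Hence the components of $Y$ outside $\Gamma_e$ can be removed by conjugating by a suitable $1+W$, as in the proof of Lemma~\ref{lem:support}. So we may take $Y$ to be $\kk_e$-linear.

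By \eqref{eq:basic}, the character at $y$ is $\sum_{\xi\in\Omega}\bar\varphi(\tr\xi\bar t_0^{-1}Y)\chi_\xi(t_0)$. Lemma~\ref{lem:support} and the same valuation bound show that only $\kk_e$-linear $\xi$ contribute. These form $e$ classes under $\GL_{n/e}(R_e)$, represented by the $\gamma(\bar x)$ with $\gamma\in\Gamma/\Gamma_e$. This group centralizes $t_0$. By Lemma~\ref{lem:torus}, on the class of $\gamma(\bar x)$ we therefore have
\[
\chi_\xi(t_0)=\chi_{\bar x}(\gamma^{-1}(t_0))=\omega(\gamma^{-1}(t_0))\prod_{j=1}^{\ell-2}\St_n(d_j).
\]

Apply \eqref{eq:springer} over $\kk_e$ to each class. The result is zero unless $Y$ is primary over $\kk_e$. If it is, let $z$ be an eigenvalue of $Y$ and $\nu$ its nilpotent part. The semisimple part of $Y$ makes $\bar V$ a vector space over $\kk_d=\kk_e(z)$. Lifting this to an $R_d$-structure extending the $R_e$-structure gives a Jordan form $y=t+\varpi^{\ell-1}\nu$, with $t=t_0+\varpi^{\ell-1}z$. Conversely, every elliptic element of $G$ is conjugate to one of this shape.

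For such $y$, the constant in \eqref{eq:springer} is $(-1)^{n-1}\St_n(e)Q(y)$. The remaining sum is
\[
\sum_{\gamma\in\Gamma/\Gamma_e}\ \sum_{z'\in\Gamma_ez}\omega(\gamma^{-1}(t_0))\,\bar\varphi\bigl(\Tr(\gamma(\bar x)z'/\bar t_0)\bigr)=\sum_{t'\in\Gamma t}\omega(t').
\]
Since $e=d_{\ell-1}$, the theorem follows.
\end{proof}

\section{Twisted Jacquet modules of cuspidal representations}\label{sec:jacquet}

\subsection{Proof of Theorem~\ref{thm:cuspidal}}
For commuting elements $g\in A_0$ and $f\in A_{-1}$, put
\[
J(g,f)=\Avg_{Z\in\uu}Q(g+Z)\,\varphi(\tr fZ).
\]
Conjugation by $1+W\in U$ preserves $g+\uu$. It also preserves $\tr fZ$, since it changes the component of $Z$ in $A_1$ by a commutator with $g$. We first compute $J$ over the residue field.

\begin{lemma}\label{lem:field}
Let $\ell=1$, and let $\nu\in A_0$ be nilpotent and commute with $f$. Put $b_i=\dim\ker(\nu|_{V_i})$ and $c_i=\operatorname{rank}f_i$. If $\nu f\ne0$ or some $c_i=0$, then $J(\nu,f)=0$. Otherwise
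\[
J(\nu,f)=\prod_{i=1}^s\langle b_i\rangle_1\prod_{i=1}^{s-1}\frac{(-1)^{c_i}q^{\binom{c_i}2}}{\langle c_i\rangle_1}.
\]
\end{lemma}

\begin{proof}
Let $z$ be a variable and $b(Z)=\dim\ker(\nu+Z)$. The $q$-binomial theorem gives
\[
\prod_{a=0}^{b(Z)-1}(1-zq^a)=\sum_{W\subseteq\ker(\nu+Z)}(-z)^{w}q^{\binom w2},\qquad w=\dim W.
\]
Multiply by $\varphi(\tr fZ)$ and average over $Z$, and call the resulting polynomial $P(z)$. Then $J(\nu,f)$ is the value of $P(z)/(1-z)$ at $z=1$.

Interchange the two sums. The contribution of a subspace $W$ depends only on its $U$-orbit. Each orbit contains a unique graded subspace $\bigoplus W_i$ with $W_i\subseteq V_i$. If $w_i=\dim W_i$, the orbit has $q^{\sum_{i<j}(n_i-w_i)w_j}$ elements.

For graded $W$, the condition $(\nu+Z)W=0$ means that $\nu W=0$ and $ZW=0$. The $Z$ with $ZW=0$ form a subspace of index $q^{\sum_{i<j}n_iw_j}$ in $\uu$. The form $\tr fZ$ vanishes on this subspace if and only if $fV\subseteq W$. Since $\binom w2-\sum_{i<j}w_iw_j=\sum_i\binom{w_i}2$, we obtain
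\[
P(z)=\sum_{\substack{W\text{ graded}\\ fV\subseteq W\subseteq\ker\nu}}\ \prod_{i=1}^s(-z)^{w_i}q^{\binom{w_i}2}.
\]
This is zero if $\nu f\ne0$. Otherwise, with $c_0=0$, the $q$-binomial theorem gives
\[
P(z)=\prod_{i=1}^s\Bigl((-z)^{c_{i-1}}q^{\binom{c_{i-1}}2}\prod_{a=c_{i-1}}^{b_i-1}(1-zq^a)\Bigr).
\]
Divide the factor with $i=1$ by $1-z$, and put $z=1$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $\ell\ge1$, and let $g\in A_0$ commute with $f\in A_{-1}$.
\begin{enumerate}
\item If $g+Z$ is elliptic for some $Z\in\uu$, then $g$ has a Jordan form with the same $t$, in which every $V_i$ is an $R_d$-submodule.
\item If $g=t+\varpi^{\ell-1}\nu$ is elliptic, then
\[
J(g,f)=J(\nu,\bar f)\prod_{j=1}^{\ell-1}q^{-D/d_j},
\]
where $J(\nu,\bar f)$ is computed over $\kk_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\ell$. The elements $g$ and $g+Z$ have the same characteristic polynomial, so in both parts $g$ is primary. Let $R_e\subseteq\oo_\ell[g]$ be the corresponding subring. It preserves each $V_i$ and commutes with $f$.

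Write $\uu=\uu'\oplus\uu''$, where $\uu'$ consists of the $R_e$-linear maps and $\uu''$ is spanned by the maps that are semilinear for non-trivial automorphisms of $R_e$. The operator $W\mapsto[W,g]$ is invertible on each $\uu''\cap A_j$. It follows that the map
\[
\uu''\times\uu'\longrightarrow g+\uu,\qquad(W,Z')\longmapsto(1+W)(g+Z')(1+W)^{-1},
\]
is bijective. Indeed, its component in $A_j$ is $Z'_j+[W_j,g]$ plus terms involving only components of lower degree.

We may thus restrict $Z$ to $\uu'$. By Lemma~\ref{lem:recursion}(2), we may then take $R_e$ as the base ring. This replaces $q,D,d_j$ by $q^e,D/e^2,d_j/e$, and so leaves $q^{D/d_j}$ unchanged. Hence we may assume that $g-a$ is nilpotent with $a\in\oo_\ell$.

If $\ell=1$, every $g+Z$ is elliptic with $t=a$, and both parts are clear. If $\ell\ge2$, Lemma~\ref{lem:recursion}(1) shows that $g+Z$ can be elliptic only when $g=a+\varpi g'$ and $Z\in\varpi\uu$. The element $g'$ commutes with $f$ over $\oo_{\ell-1}$, and Lemma~\ref{lem:recursion}(3) gives $J(g,f)=q^{-D}J(g',f)$. Both parts follow by induction. In (1), we lift the module structure on each $V_i$ separately.
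\end{proof}

The trace of $g\in M_f$ on $(\pi_\omega)_{U,\theta_f}$ is
\[
\Avg_{Z\in\uu}\tr\pi_\omega(g+Z)\,\varphi(-\tr fg^{-1}Z).
\]
By Theorem~\ref{thm:character} and Proposition~\ref{prop:descent}(1), it vanishes unless $g$ is elliptic. In that case it equals
\[
(-1)^{n-1}J(g,-fg^{-1})\prod_{j=1}^{\ell-1}\St_n(d_j)\sum_{t'\in\Gamma t}\omega(t').
\]
The maps $f$ and $-fg^{-1}$ have the same image, and $\St_n(e)q^{-D/e}=\prod_i\St_{n_i}(e)$ whenever $e$ divides all $n_i$. Proposition~\ref{prop:descent}(2) and Lemma~\ref{lem:field} now give Theorem~\ref{thm:cuspidal}. \qed

\subsection{Proof of Theorem~\ref{thm:prasad}}
Theorem~\ref{thm:prasad} is the case $s=2$ of the next result, which extends~\cite{GH} to all $\ell$. For $t\in R_r^\times$ put $\sigma(t)=\prod_{j=1}^{\ell}\St_r(d_j)$.

\begin{theorem}
Let $s\ge2$, $n_1=\dots=n_s=r$ and $f_i=1$ for all $i$. The character of $\GL_r(\oo_\ell)$ on $(\pi_\omega)_{U,\theta_f}$ is induced from the function $\omega\sigma^{s-2}$ on $R_r^\times$.
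\end{theorem}

\begin{proof}
Suppose that $\operatorname{diag}(g,\dots,g)$ is elliptic with $\nu\bar f=0$. Restricting the Jordan form of Proposition~\ref{prop:descent}(1) to $V_2$ shows that $g$ is conjugate to an element $t\in R_r^\times$. So both class functions vanish outside the conjugates of $R_r^\times$.

At $t\in R_r^\times$ we have $\nu=0$ and $b_i=c_i=r/d$. Theorem~\ref{thm:cuspidal} gives the value
\begin{equation}\label{eq:value}
(-1)^{r-1}\frac{\langle r/d\rangle_d}{\St_r(d)}\,\sigma(t)^s\sum_{t'\in\Gamma t}\omega(t').
\end{equation}

By Lemma~\ref{lem:unique}, the conjugates of $t$ in $R_r^\times$ are its Galois conjugates. The centralizer of $t$ in $M_r(\oo_\ell)=\bigoplus_\gamma R_r\gamma$ is $\bigoplus_\gamma\operatorname{Ann}(t-\gamma(t))\gamma$. This ring has order $\prod_{j=1}^\ell q^{r^2/d_j}$, and its reduction is $M_{r/d}(\kk_d)$. The index of $R_r^\times$ in its unit group is therefore
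\[
\frac{|\GL_{r/d}(\kk_d)|}{q^r-1}\prod_{j=1}^{\ell-1}q^{r(r/d_j-1)}
=(-1)^{r-1}\frac{\langle r/d\rangle_d}{\St_r(d)}\,\sigma(t)^2 .
\]
Hence the induced function also takes the value \eqref{eq:value} at $t$.
\end{proof}

Theorem~\ref{thm:prasad} and Frobenius reciprocity give the existence and uniqueness of Shalika models.

\begin{corollary}
In the setting of Theorem~\ref{thm:prasad}, let $\alpha$ be a character of $\oo_\ell^\times$. The multiplicity of $\alpha\circ\det$ in $(\pi_\omega)_{U,\theta_f}$ is one if $\omega=\alpha\circ\mathrm N_{R_r/\oo_\ell}$ on $R_r^\times$, and zero otherwise.
\end{corollary}

\section{Generalized Whittaker models of irreducible representations}\label{sec:all}

In this section $f$ is non-degenerate. Choose a basis $v_1,\dots,v_{n_1}$ of $V_1$ such that $f^{\lambda_i}v_i=0$ and the $f^av_i$ with $0\le a<\lambda_i$ form a basis of $V$. Let $f^*\in A_1$ be the backward shift in this basis. The group $L$ is the centralizer of $f$ and $f^*$ in $M$. The first lemma holds for every $\ell\ge1$.

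\begin{lemma}\label{lem:rigid}
Let $g\in L$ and $Z\in\uu$. If $g+Z$ commutes with some $X\in A$ such that $\bar X\in\Xi_f$, then $g+Z$ is $U$-conjugate to $g$.
\end{lemma}

\begin{proof}
Let $\varrho(Y)$ be the component in $\uu$ of $\sum_{a\ge0}f^aY(f^*)^{a+1}$. For $Z\in\uu$ we have $Zff^*=Z$, so the sum telescopes to give $\varrho([Z,f])=Z$. Also $\varrho([g,Y])=[g,\varrho(Y)]$.

Filter $A$ by $F^c=\sum_{sa+j\ge c}\varpi^aA_j$. Then $F^cF^{c'}\subseteq F^{c+c'}$, $\varrho(F^c)\subseteq F^{c+1}$, $\uu\subseteq F^1$ and $X-f\in F^0$.

Suppose $Z\in F^c$, and put $W=\varrho(X)$. Applying $\varrho$ to the identity $[Z,f]+[g,X]=-[Z,X-f]$ gives $Z+[g,W]\in F^{c+1}$. Therefore
\[
(1+W)^{-1}(g+Z)(1+W)-g=(1+W)^{-1}\bigl(Z+[g,W]+ZW\bigr)\in\uu\cap F^{c+1}.
\]
Conjugation by $U$ preserves $\Xi_f$, so the step can be repeated. It terminates because $F^c=0$ for large $c$.
\end{proof}

The existence statement in the next lemma is Rosenbrock's theorem from linear control theory~\cite{Ro}. We include the usual proof.

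\begin{lemma}\label{lem:slice}
Let $\Omega\subseteq M_n(\kk)$ be a similarity class with invariant factors $h_1,h_2,\dots$, where $h_{i+1}\mid h_i$, and put $\mu_i=\deg h_i$. Then $\Omega$ meets $\Xi_f$ if and only if $\lambda\le\mu$. If $\lambda=\mu$, then $|\Omega\cap\Xi_f|=q^D$.
\end{lemma}

\begin{proof}
We work over $\kk$. Let $\xi\in\Omega\cap\Xi_f$. The map $u\colon f^av_i\mapsto\xi^av_i$ $(a<\lambda_i)$ belongs to $U$. So the $\kk[\xi]$-submodule $N_j$ generated by $v_1,\dots,v_j$ has dimension at least $\lambda_1+\dots+\lambda_j$. It has at most $j$ invariant factors, and they divide $h_1,\dots,h_j$ respectively. Hence $\lambda\le\mu$.

Suppose $\lambda=\mu$. Then $N_j$ has invariant factors $h_1,\dots,h_j$. We show by induction on $j$ that $h_j(\xi)v_j=0$. The spaces $h_j(\xi)N_j$ and $h_j(\xi)N_{j-1}$ have the same dimension, so
\[
h_j(\xi)v_j=\sum_{i<j}a_i(\xi)v_i,\qquad h_j\mid a_i,\quad\deg a_i<\lambda_i .
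\]
The left side lies in $V_1\oplus\dots\oplus V_{\lambda_j}$, because $f^{\lambda_j}v_j=0$. This forces $\deg a_i<\lambda_j$, and so $a_i=0$.

Thus $u^{-1}\xi u$ is the direct sum of the companion matrices of the $h_i$. This matrix does lie in $\Omega\cap\Xi_f$, which is therefore a single $U$-orbit. The orbit is free, since $U$ fixes $V_1$ pointwise and $V_1$ generates $V$ under $\xi$. It has $q^D$ elements.

Finally, let $\lambda\le\mu$. Say that an $n_1\times n_1$ matrix $B$ over $\kk[\tau]$ has \emph{degree} $(\delta_i)$ if its $i$-th column has degree at most $\delta_i$ and $\deg\det B=\sum\delta_i$. The matrix $\operatorname{diag}(h_i)$, padded with ones, has degree $\mu$. After multiplying $B$ on the left by an invertible constant matrix, we may assume that its $i$-th column is $\tau^{\delta_i}e_i$ plus terms of lower degree.

If $\delta_i>\delta_j$, add $\tau$ times row $j$ to row $i$. Then subtract from column $i$ a suitable scalar multiple of $\tau^{\delta_i-\delta_j-1}$ times column $j$. This changes $(\delta_i,\delta_j)$ to $(\delta_i-1,\delta_j+1)$ and preserves the cokernel up to isomorphism. A sequence of such moves produces a matrix of degree $\lambda$. Once it is normalized as above, its cokernel has basis $\tau^ae_i$ $(a<\lambda_i)$. The matrix of $\tau$ in this basis lies in $\Omega\cap\Xi_f$.
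\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
The space $\pi'=\bigoplus_{\xi\in\Xi_f}\pi_\xi$ consists of the vectors on which $U\cap\K^{\ell-1}$ acts by $\theta_f$. Extend $\theta_f$ to $LU$ trivially on $L$, and put $U'=U(\oo_{\ell-1})$. Then $\pi'\otimes\theta_f^{-1}$ is a representation of $L\ltimes U'$, and its space of $U'$-invariants is $\pi_{U,\theta_f}$. Let $\chi'$ be its character.

Let $g\in L$ and $u\in U'$. By Lemma~\ref{lem:support}, and by Lemma~\ref{lem:rigid} over $\oo_{\ell-1}$, we have $\chi'(gu)=0$ unless $gu$ is $U'$-conjugate to $g$. Hence
\[
\tr\bigl(g\mid\pi_{U,\theta_f}\bigr)=\Avg_{u\in U'}\chi'(gu)=\frac{\chi'(g)}{|C_{U'}(g)|}.
\]
The denominator is the character of $\mathbb C[U']$, which proves (3). Now take $g=1$ and note that $\dim\pi_\xi=\dim\pi/|\Omega|$ for $\xi\in\Omega$. Together with Lemma~\ref{lem:slice}, this gives (1) and (2). \qed

\section{Examples: $\GL_3$ and $\GL_4$}

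Let $n=3$, $\lambda=(2,1)$ and $\ell\ge2$, and let $\pi$ be irreducible. Suppose that a matrix in its orbit stabilizes exactly $N$ planes in $\kk^3$. The group $M$ is transitive on the $q^2-1$ non-zero values of $\bar f$, so Theorem~\ref{thm:all} gives
\[
\dim\pi_{U,\theta_f}=\frac{q^2+q+1-N}{(q^2+q+1)(q^2-1)}\cdot\frac{\dim\pi}{q^{2\ell-2}} .
\]
For cuspidal $\pi$ we have $N=0$ and $\dim\pi=q^{3\ell-3}(q-1)(q^2-1)$. The result is $q^{\ell-1}(q-1)$, which is also the value of Theorem~\ref{thm:cuspidal} at $g=1$.

For a cuspidal representation of $\GL_4(\oo_\ell)$ and $n_1=n_2=2$, Theorem~\ref{thm:cuspidal} gives the following dimensions.
\[
\begin{array}{c|c|c|c}
\operatorname{rank}\bar f_1&0&1&2\\ \hline
\dim(\pi_\omega)_{U,\theta_f}&0&q^{2\ell-2}(q-1)^2&q^{2\ell-1}(q-1)
\end{array}
\]
The last entry is the index of $R_2^\times$ in $\GL_2(\oo_\ell)$. For $\ell=2$ it is the case treated in~\cite{PP}.

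\section{Restriction to $\SL_n(\oo_\ell)$, and other groups}\label{sec:other}

Patel and Singla~\cite{PS} proved that regular representations restrict to $\SL_n(\oo_\ell)$ without multiplicity. This is a special case of the following bound.

\begin{corollary}
Let $\ell\ge2$, and let $\pi$ be an irreducible representation of $G$ whose orbit $\Omega$ has dimension $2D$. Every multiplicity in the restriction of $\pi$ to $\SL_n(\oo_\ell)$ divides the integer $\dim\pi/(|\Omega|q^{(\ell-2)D})$.
\end{corollary}

\begin{proof}
Take $\lambda=\mu$ in Theorem~\ref{thm:all}. The orbit has dimension $n^2-\sum n_i^2$, so the integer in question is $\dim\pi_{U,\theta_f}$. By Clifford theory all constituents of the restriction have the same multiplicity. It divides $\dim\pi_{U,\theta_f}$ because $U\subseteq\SL_n(\oo_\ell)$.
\end{proof}

The dimension formula is not special to type $A$. Let $\mathbf G$ be a smooth affine group scheme over $\oo$ with Lie algebra $\mathfrak g$. Let $\mathbf U$ be a smooth closed subgroup, and let $\theta$ be a one dimensional representation of $U=\mathbf U(\oo_\ell)$, with $\ell\ge2$. Use $\bar\varphi$ to identify the characters of the congruence subgroup $\K^{\ell-1}\cong\mathfrak g(\kk)$ with linear forms on $\mathfrak g(\kk)$. Let $\Xi$ be the set of those that agree with $\theta$ on $U\cap\K^{\ell-1}$.

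\begin{proposition}
Suppose that every $\xi\in\Xi$ has trivial coadjoint stabilizer in $\mathbf U(\kk)$ and in $\operatorname{Lie}\mathbf U(\kk)$. Then every irreducible representation $\pi$ of $\mathbf G(\oo_\ell)$, with orbit $\Omega$, satisfies
\[
\dim\pi_{U,\theta}=\frac{|\Omega\cap\Xi|}{|\Omega|}\cdot\frac{\dim\pi}{|\mathbf U(\oo_{\ell-1})|}.
\]
\end{proposition}

\begin{proof}
It suffices to show that $\chi_\xi(u)=0$ for $\xi\in\Xi$ and $u\in U\smallsetminus\K^{\ell-1}$. If $u\notin\K^1$, this holds because $u$ moves $\xi$. Otherwise $u$ has a non-zero image $Z$ in $\K^j/\K^{j+1}\cong\mathfrak g(\kk)$ for some $1\le j\le\ell-2$. Choose $W\in\mathfrak g(\kk)$ with $\bar\varphi(\xi([Z,W]))\ne1$, and choose $h\in\K^{\ell-1-j}$ with image $W$. Then
\[
\chi_\xi(u)=\chi_\xi(h^{-1}uh)=\bar\varphi(\xi([Z,W]))\,\chi_\xi(u).\qedhere
\]
\end{proof}

For example, let $\mathbf G$ be split reductive, and grade $\mathfrak g$ by a cocharacter. Let $\mathbf U$ be generated by the root subgroups of degree at least $2$, and let $\theta$ come from a linear form $f$ on $\mathfrak g_2$. Comparing terms of lowest degree shows that the hypothesis holds whenever $Z\mapsto\bar f([Z,\cdot\,])$ is injective on $\mathfrak g_{\ge2}(\kk)$. For $p$ large, this includes Kawanaka's data~\cite{Ka} for every nilpotent orbit.

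\begin{remark}
Theorem~\ref{thm:cuspidal} allows any $f$ but requires $\pi$ to be cuspidal. Theorem~\ref{thm:all} allows any $\pi$ but requires $f$ to be non-degenerate. We do not determine $\pi_{U,\theta_f}$ when both conditions fail. Its dimension is then no longer a function of $\Omega$ and $\dim\pi$, as $\GL_2$ and $f=0$ already show. It would be interesting to have a formula for all regular $\pi$.
\end{remark}

\end{document}
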